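\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{case}{Case}
\newenvironment{claimproof}{}{\hspace*{\fill}$\diamond$\par\medskip}
\newcommand{\rc}{\mathit{rc}}

\title{\textbf{The rainbow connection number\\of graphs with many edges}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kemnitz and Schiermeyer asked how many edges force a connected graph
  with $n$ vertices to have rainbow connection number at most $k$. The
  answer was known for $k\leq4$ and for $k\geq n-6$. We prove that it is
  $\binom{n-k+1}2+k-1$ for all $n$ and $k$, and we determine the extremal
  graphs. For 2-connected graphs with $n\geq 2k+2$, the threshold is
  $(n-2k)^2/2+O(n)$.
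\end{abstract}

\section{Introduction}

A path in an edge-coloured graph is \emph{rainbow} if its edges have
pairwise different colours. Following Chartrand et al.~\cite{CJMZ}, we
write $\rc(G)$ for the \emph{rainbow connection number} of a connected
graph $G$. This is the minimum number of colours with which the edges of
$G$ can be coloured so that any two vertices are the ends of a rainbow
path.

The value $\rc(G)$ lies between the diameter of $G$ and $n-1$, where $n$
is the number of vertices. Better upper bounds are known in terms of the
minimum degree \cite{CLRTY,CDRV} and of the connectivity
\cite{EHK,LLCMR}. In 2011, Kemnitz and Schiermeyer~\cite{KS} asked for the
best bound in terms of the number of edges. Their problem is to determine,
for $1\leq k\leq n-1$, the least number $f(n,k)$ such that every connected
graph $G$ with $n$ vertices and at least $f(n,k)$ edges has
$\rc(G)\leq k$. (Only values $f(n,k)\geq n-1$ are considered.)

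Their paper gives a general lower bound and settles the first cases.
Further cases are due to Li, Liu and Schiermeyer~\cite{LLS} and to Kemnitz
et al.~\cite{KPSW}. Fujita, Liu and Park~\cite{FLP}, who restate the
problem, summarise these results as follows:

\begin{theorem}[\cite{KS,KPSW,LLS}]\label{t:known}
  For $1\leq k\leq n-1$,
  \[
    f(n,k)\geq\binom{n-k+1}2+k-1,
  \]
  and equality holds if $k\leq4$ or $k\geq n-6$.
\end{theorem}

The lower bound comes from graphs of diameter $k+1$. Call a graph
\emph{layered} if its vertex set is partitioned into nonempty
\emph{layers} $L_0,\dots,L_d$, with $|L_0|=|L_d|=1$, so that two vertices
are adjacent exactly when they lie in the same layer or in consecutive
layers. A layer is \emph{large} if it has more than one vertex. An
\emph{Ore graph} is a layered graph with either exactly one large layer,
or exactly two, which are consecutive. Ore~\cite{Ore} proved that for
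$1\leq k\leq n-3$, these are precisely the graphs with the most edges
among those with $n$ vertices and diameter $k+1$. They have
$\binom{n-k+1}2+k-2$ edges.

We solve the problem of Kemnitz and Schiermeyer by showing that Ore's
theorem, including its list of extremal graphs, remains true when the
diameter is replaced by the rainbow connection number:

\begin{theorem}\label{t:main}
  Let $1\leq k\leq n-3$, and let $G$ be a connected graph with $n$
  vertices and at least $\binom{n-k+1}2+k-2$ edges. Then $\rc(G)\leq k$,
  unless $G$ is an Ore graph of diameter $k+1$.
\end{theorem}

Since Theorem~\ref{t:known} covers $k\geq n-2$, it follows that
\[
  f(n,k)=\binom{n-k+1}2+k-1\qquad\text{for all }1\leq k\leq n-1.
\]
For $k=n-2$, the extremal graphs are all the trees. For $k=n-3$, they are
among the graphs classified by Li, Sun and Zhao~\cite{LSZ}.

Sections~\ref{s:subgraphs} and~\ref{s:colourings} contain the lemmas
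needed for Theorem~\ref{t:main}, which is proved in
Section~\ref{s:proof}. The proof is an induction in which a maximal clique
is contracted. Caro et al.~\cite{CLRTY} used a related induction, with a
clique deleted, to show that $\rc(G)\leq n-\delta(G)$. In
Section~\ref{s:two} we study the same problem for 2-connected graphs.

We finish this section with notation and the known facts to be used.
Graphs are finite and simple, and undefined terms are as in~\cite{BM}. A
graph $G$ has $|G|$ vertices and $\|G\|$ edges. A \emph{colouring} is an
arbitrary colouring of the edges, unless we speak of a vertex colouring.
When a colouring is described only in part, the remaining edges receive
any of the colours already used. By \cite{CJMZ}, we have
$\rc(C_\ell)=\lceil\ell/2\rceil$ for $\ell\geq4$, and
$\rc(K_{2,4})=\rc(K_{4,4})=2$. We also need the following theorem of
Ekstein et al., obtained independently by Li et al.

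\begin{theorem}[\cite{EHK,LLCMR}]\label{t:half}
  Every 2-connected graph $G$ satisfies $\rc(G)\leq\lceil|G|/2\rceil$.
\end{theorem}

It is convenient to compare a connected graph $G$ with its spanning trees.
Its \emph{cyclomatic number} and its \emph{saving} are, respectively,
\[
  \nu(G)=\|G\|-|G|+1\qquad\text{and}\qquad s(G)=|G|-1-\rc(G),
\]
where $\rc(K_1)=0$. Both numbers are nonnegative.

An Ore graph $G$ of diameter $d$ is a \emph{$t$-Ore graph} if
$|G|=d+t-1$; thus $t\geq3$. Two consecutive layers that include all the
large ones form a clique on $t$ vertices. A path with one vertex in each
layer misses $t-2$ vertices. These are pairwise adjacent and have three
neighbours each on the path, so
\[
  \nu(G)=\binom{t-2}2+2(t-2)=\binom t2-1.
\]

The symbol $\diamond$ closes the proof of a claim or the treatment of a
case.

\section{Two lemmas on subgraphs}\label{s:subgraphs}

Throughout this section, $H$ is a connected subgraph of a graph $G$. Both
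lemmas rest on standard arguments (cf.~\cite{CLRTY,CDRV}), which we
include for completeness.

Let $G/H$ be the simple graph obtained by identifying all the vertices of
$H$ into one vertex $*$, deleting loops and merging parallel edges.

\begin{lemma}\label{l:contract}
  If $G$ is connected, then $s(G)\geq s(H)+s(G/H)$.
\end{lemma}
\begin{proof}
  Take optimal colourings of $H$ and $G/H$ with disjoint sets of colours.
  Give each edge of $G$ with an end outside $H$ the colour of its image in
  $G/H$. A rainbow path of $G/H$ which avoids $*$ is a rainbow path of
  $G$. One which contains $*$ lifts to at most two paths ending in $H$,
  and a rainbow path of $H$ completes them to the required path. Hence
  $\rc(G)\leq\rc(H)+\rc(G/H)$. Since $|G|-1=(|H|-1)+(|G/H|-1)$, the lemma
  follows.
\end{proof}

In particular, $s(H)\leq s(G)$. Every cycle has a positive saving, so a
connected graph with saving $0$ is a tree.

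Let $H^+$ be the subgraph of $G$ induced by $V(H)$ together with the set
$X$ of all vertices outside $H$ that have at least two neighbours in $H$.
A colouring of $H^+$ is \emph{standard} if it extends an optimal colouring
of $H$, the edges between $X$ and $H$ have two new colours $\alpha$ and
$\beta$, and both of these colours occur on the edges from each $x\in X$
to $H$.

\begin{lemma}\label{l:plus}
  In a standard colouring, any two vertices of $H^+$ are joined by a
  rainbow path. Consequently, $\rc(H^+)\leq\rc(H)+2$.
\end{lemma}
\begin{proof}
  If the first vertex is in $X$, move from it to $H$ along an edge of
  colour $\alpha$. If the second is in $X$, move from it to $H$ along an
  edge of colour $\beta$. Join the two resulting vertices by a rainbow
  path of $H$.
\end{proof}

\section{Colouring the borderline graphs}\label{s:colourings}

We next colour two families of graphs which lie close to the Ore graphs.
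The first family arises by attaching a pendant edge.

\begin{lemma}\label{l:pendant}
  Let $G$ be obtained from a $t$-Ore graph of diameter $d$ by adding a
  vertex $y$ of degree one. Then $G$ is a $t$-Ore graph or
  $\rc(G)\leq d$.
\end{lemma}
\begin{proof}
  Let the neighbour $w$ of $y$ lie in the layer $L_j$. If $j\in\{0,d\}$,
  then $G$ is a $t$-Ore graph with the new layer $\{y\}$. Otherwise, after
  reversing the order of the layers if necessary, there is a large layer
  $L_i$ with $1\leq j\leq i\leq d-1$. Choose distinct vertices
  $u,u'\in L_i$, taking $u=w$ if $j=i$. Call the edges between $L_{i-1}$
  and $u$ \emph{special}. We use the colours $1,\dots,d$ as follows:
  \begin{itemize}
  \item the edge $yw$ gets colour $i$,
  \item the edges inside the layers get colour $i+1$,
  \item the special edges get colour $j$ if $j<i$, and colour $i+1$ if
    $j=i$,
  \item all other edges between $L_{\ell-1}$ and $L_\ell$ get colour
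    $\ell$, for $1\leq\ell\leq d$.
  \end{itemize}

  A path is \emph{monotone} if it has at most one vertex in each layer. A
  monotone path of $G-y$ with no special edge is rainbow. Two vertices in
  different layers are joined by such a path, unless the one in the higher
  layer is $u$. In that case, we take such a path to $u'$ and append the
  edge $u'u$. Two vertices in the same layer are adjacent.

  It remains to find the paths from $y$. If $j=i$, then every other vertex
  is reached from $w$ by a monotone path or by an edge inside $L_i$. These
  paths are rainbow and avoid colour $i$, so $yw$ can be prepended. If
  $j<i$, the same applies to the vertices of $L_0\cup\dots\cup L_{i-1}$.
  Moreover, the edge $yw$ followed by a monotone $wu$-path has the colours
  $i,j+1,\dots,i-1,j$. This path can be continued from $u$ to any other
  vertex of $L_i\cup\dots\cup L_d$ by a rainbow path whose colours all
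  exceed $i$.
\end{proof}

Kemnitz and Schiermeyer~\cite{KS} showed that two colours suffice for a
graph with $n$ vertices and at most $n-2$ non-edges. We need to allow one
more non-edge.

\begin{lemma}\label{l:two}
  Let $G$ be a graph of diameter $2$ with $n\geq5$ vertices. If $G$ has at
  most $n-1$ non-edges, then $\rc(G)=2$.
\end{lemma}
\begin{proof}
  Let $F$ be the complement of $G$. We colour $G$ with the elements of
  $\mathbb Z_2$ so that the ends of every edge of $F$ are joined by a
  rainbow path of length two.

  Let $\tau$ be the number of components of $F$ that are trees, let $A$ be
  the set of their vertices, and let $B=V(G)\setminus A$. Summing over the
  components $C$ of $F[B]$, we have
  \[
    -\tau+\sum_C(\nu(C)-1)=\|F\|-n\leq-1.
  \]
  The terms of the sum are nonnegative, so $\tau\geq1$ and
  $\nu(C)\leq\tau$ for each $C$. Fix a proper vertex colouring
  $\varphi\colon A\to\mathbb Z_2$ of the forest $F[A]$. Note that in $G$,
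  every vertex of $A$ is adjacent to every vertex of $B$.

  Suppose first that $B=\emptyset$. Give each edge $uv$ of $G$ the colour
  $\varphi(u)+\varphi(v)$. The ends of an edge of $F$ have a common
  neighbour in $G$, and the path through it is rainbow.

  Suppose next that $B\neq\emptyset$ and $|A|\geq2$. Each component of
  $F[B]$ is a tree with at most $\tau$ added edges. Hence $F[B]$ has a
  proper vertex colouring with at most $\tau+2\leq2^{|A|}$ colours. We may
  take these colours to be functions from $A$ to $\mathbb Z_2$, one of the
  colours used being $\varphi$. For $x\in B$ and $u\in A$, colour the edge
  $xu$ by the value at $u$ of the colour of $x$. The ends of an edge of
  $F[B]$ are then joined by a rainbow path through a vertex of $A$. The
  ends of an edge of $F[A]$ are joined by a rainbow path through a vertex
  of colour $\varphi$.

  Finally, let $A=\{v\}$. Then $|B|\geq4$ and each component of $F[B]$ has
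  exactly one cycle. On each odd cycle of $F[B]$ we choose an edge
  $x_iy_i$, and we find a vertex $w_i\in B$ such that the paths
  $x_iw_iy_i$ lie in $G$ and are edge-disjoint. There are three
  possibilities:
  \begin{itemize}
  \item If $F[B]$ is disconnected, choose the edges arbitrarily. Take
    $w_i$ in a component not containing $x_i$, avoiding the ends of all
    the chosen edges.
  \item If $F[B]$ is connected and its cycle has odd length at least five,
    choose any edge of the cycle and the opposite vertex.
  \item If $F[B]$ is connected and its cycle is a triangle, take
    $w_1\in B$ outside the triangle. In $F$, it has at most one neighbour
    on the triangle, so a suitable edge exists.
  \end{itemize}
  Colour the two edges of each path $x_iw_iy_i$ differently. Deleting the
  chosen edges makes $F[B]$ bipartite. Take a proper vertex colouring
  $\psi\colon B\to\mathbb Z_2$ of the resulting graph, and give each edge
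  $vx$ the colour $\psi(x)$. The ends of all the remaining edges of $F$
  are then joined by rainbow paths through $v$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

With $t=n-k$, Theorem~\ref{t:main} takes the following form: if $t\geq3$
and $G$ is a connected graph with $\nu(G)\geq\binom t2-1$, then
$s(G)\geq t-1$ or $G$ is a $t$-Ore graph.

Let $G$ be a counterexample, for any value of $t$, whose number $n$ of
vertices is as small as possible. Thus $G$ is not a $t$-Ore graph, and
\[
  \nu(G)\geq\binom t2-1,\qquad s(G)\leq t-2.
\]
By Lemma~\ref{l:contract}, every connected subgraph of $G$ has saving at
most $t-2$. The minimality of $G$ gives the following:
\begin{itemize}
\item[(M)] Let $G'$ be a connected graph with $|G'|<n$ and
  $s(G')\leq t'-2$, where $t'\geq2$. Then $\nu(G')\leq\binom{t'}2-1$. If
  equality holds and $t'\geq3$, then $G'$ is a $t'$-Ore graph.
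\end{itemize}
For $t'=2$, this just says that a graph with saving $0$ is a tree.

\begin{claim}\label{c:conn}
  The graph $G$ is 2-connected.
\end{claim}
\begin{claimproof}
  If $y$ is a vertex of degree one, then $\nu(G-y)=\nu(G)$. By (M), $G-y$
  is a $t$-Ore graph, and its diameter is $n-t$. Lemma~\ref{l:pendant}
  gives $\rc(G)\leq n-t$, that is, $s(G)\geq t-1$. This contradiction
  shows that $G$ has minimum degree at least two.

  Suppose that $G$ has a cut vertex. Then $G$ is the union of two smaller
  connected graphs $G_1,G_2$ with exactly one common vertex. Each $G_i$
  contains a cycle, so $s_i=s(G_i)$ is positive. Since $G/G_1$ is
  isomorphic to $G_2$, we have $s_1+s_2\leq t-2$. Applying (M) to $G_i$
  with $t'=s_i+2$, we obtain
  \[
    \nu(G)\leq\frac{s_1(s_1+3)}2+\frac{s_2(s_2+3)}2
    <\frac{(s_1+s_2)(s_1+s_2+3)}2\leq\binom t2-1,
  \]
  a contradiction.
\end{claimproof}

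\begin{claim}\label{c:order}
  We have $t+3\leq n\leq2t-1$. In particular, $t\geq4$.
\end{claim}
\begin{claimproof}
  Theorem~\ref{t:half} gives $\lfloor n/2\rfloor-1\leq s(G)\leq t-2$,
  which is the upper bound.

  Since $\nu(G)\leq\binom{n-1}2$, we have $n\geq t+1$. If $n=t+1$, then
  $G$ has at most one non-edge. It is then either complete, with saving
  $t-1$, or a $t$-Ore graph.

  Suppose that $n=t+2$. Then $G$ has at most $n-1$ non-edges and
  $\rc(G)\geq3$. By Lemma~\ref{l:two}, there are vertices $u,v$ at
  distance three. Every other vertex is non-adjacent to $u$ or to $v$.
  Together with $uv$, this accounts for $n-1$ non-edges, so there are no
  more. Hence $G$ is a $t$-Ore graph with layers $\{u\},N(u),N(v),\{v\}$,
  a contradiction.
\end{claimproof}

\begin{claim}\label{c:full}
  If $H$ is a connected subgraph of $G$ with $s(H)\geq t-2$, then every
  vertex outside $H$ has at least two neighbours in $H$.
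\end{claim}
\begin{claimproof}
  By Lemma~\ref{l:contract}, $G/H$ has saving $0$, so it is a tree. A leaf
  of this tree other than $*$ has degree at least two in $G$, and so its
  unique neighbour in $G/H$ must be $*$. Hence $G/H$ is a star with centre
  $*$. Every vertex outside $H$ thus has all its neighbours in $H$.
\end{claimproof}

The next claim is the main step of the proof. It shows that contracting a
maximal clique either proves the theorem or leads to an Ore graph.

\begin{claim}\label{c:clique}
  Let $K$ be a maximal complete subgraph of $G$ with $q\geq3$ vertices.
  Put $X=V(K^+)\setminus V(K)$ and $t'=t-q+2$. Then $|K^+|=t+1$ and
  $|X|=t'-1$, every vertex of $X$ has exactly $q-1$ neighbours in $K$, and
  $G/K$ is a $t'$-Ore graph of diameter at least three.
\end{claim}
\begin{claimproof}
  We have $s(K)=q-2$. Hence $s(G/K)\leq t'-2$, and in particular
  $t'\geq2$. For $x\in X$, let $b_x$ be the number of neighbours of $x$ in
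  $K$. By the maximality of $K$, we have $2\leq b_x\leq q-1$. Counting the
  edges lost in the contraction and applying (M), we find that
  \begin{align}
    \sum_{x\in X}(b_x-1)&=\nu(G)-\binom{q-1}2-\nu(G/K)\notag\\
    &\geq\binom t2-\binom{q-1}2-\binom{t'}2=(q-2)(t'-1).\label{e:loss}
  \end{align}
  Each term of the sum is at most $q-2$, so $|X|\geq t'-1$. On the other
  hand, Lemma~\ref{l:plus} gives $\rc(K^+)\leq3$, and therefore
  \[
    q+|X|-4\leq s(K^+)\leq t-2.
  \]
  Thus $|X|\leq t'$.

  Suppose that $|X|=t'$. Then $|K^+|=t+2$ and $s(K^+)=t-2$. Put
  $a_x=q-1-b_x$, so that $0\leq a_x\leq q-3$. By \eqref{e:loss}, the sum
  of all the $a_x$ is at most $q-2$. Call two vertices $x,x'\in X$
  \emph{separated} if they have no common neighbour in $K$. In that case
  $a_x+a_{x'}\geq q-2$, so $a_x$ and $a_{x'}$ are positive and all the
  other terms are zero. Hence there is at most one separated pair.

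  By Claims~\ref{c:order} and~\ref{c:full}, some vertex $y$ outside $K^+$
  has two neighbours $x_0,z$ in $K^+$. They are not both in $K$, so we may
  assume that $x_0\in X$. If $z\in X$ and $x_0$ is separated from a vertex
  other than $z$, we interchange $x_0$ and $z$. After this, if some vertex
  $x$ is separated from $x_0$, then $x=z$ or $z\in V(K)$.

  We choose a standard colouring of $K^+$ in which $K$ has the colour
  $\gamma$, as follows. First colour the edges from $x_0$ to $K$. For each
  $x\in X\setminus\{x_0\}$ not separated from $x_0$, pick a common
  neighbour $u_x$ of $x$ and $x_0$ in $K$. Colour the edges from $x$ to
  $K$ so that $xu_x$ and $x_0u_x$ get different colours. Finally, give
  $yx_0$ the colour $\gamma$ and $yz$ the colour $\alpha$.

  We check that $y$ has a rainbow path to every vertex of $K^+$. It is
  adjacent to $x_0$ and $z$, and all the paths $yx_0u_xx$ are rainbow. A
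  vertex of $K$ is reached by the edge $yz$, followed by an edge of colour
  $\beta$ if $z\in X$, and then by at most one edge of $K$. If $x\neq z$
  is separated from $x_0$, then $z\in V(K)$, and $x$ is reached by $yz$,
  at most one edge of $K$, and an edge of colour $\beta$. In view of
  Lemma~\ref{l:plus}, three colours suffice for a subgraph with $t+3$
  vertices. Its saving is at least $t-1$, which is impossible.

  Therefore $|X|=t'-1$ and $|K^+|=t+1$. Equality must now hold in
  \eqref{e:loss}, so $b_x=q-1$ for all $x\in X$ and
  $\nu(G/K)=\binom{t'}2-1$.

  Suppose that $t'=2$. Then $K^+$ is $K_{t+1}$ with one edge deleted, and
  its saving is $t-2$. By Claims~\ref{c:order} and~\ref{c:full}, adding
  any further vertex to $K^+$ yields a connected subgraph with $t+2<n$
  vertices and cyclomatic number at least $\binom t2$. This contradicts
  (M). Hence $t'\geq3$, and $G/K$ is a $t'$-Ore graph by (M). Its diameter
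  is $|G/K|-t'+1=n-t\geq3$.
\end{claimproof}

\begin{claim}\label{c:triangle}
  The graph $G$ contains no triangle.
\end{claim}
\begin{claimproof}
  Otherwise, Claim~\ref{c:clique} applies to some $K$. As $G/K$ has
  diameter at least three, one of its two end layers consists of a vertex
  $y\neq *$ which is not adjacent to $*$. The set $S$ of neighbours of $y$
  in $G$ is then a layer of $G/K$. It is a clique of $G$, and $|S|\geq2$
  by Claim~\ref{c:conn}. So $S\cup\{y\}$ is a maximal clique with at least
  three vertices.

  From now on, let $K$ be the complete graph on $S\cup\{y\}$, and let $X$,
  $t'$ and $*$ refer to this choice of $K$. No vertex of $X$ is adjacent
  to $y$. By Claim~\ref{c:clique}, every vertex of $X$ is therefore
  adjacent to all of $S$. We deduce the following:
  \begin{itemize}
  \item[($\dagger$)] No vertex outside $K^+$ has two adjacent neighbours
    in $K^+$.
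  \end{itemize}
  Indeed, suppose that $w$ has two such neighbours $u,u'$. They lie in
  $S\cup X$, and at least one of them lies in $X$. Thus $S\cup\{u,u'\}$ is
  a clique with at least three vertices. Let $M$ be a maximal complete
  subgraph containing it. Then $M^+$ contains $w$ and every vertex of
  $K^+$. Hence $|M^+|\geq t+2$, contrary to Claim~\ref{c:clique}.

  Let $L_0,\dots,L_d$ be the layers of $G/K$. Since $d\geq3$, we may
  number them so that $*\notin L_{d-1}\cup L_d$. By Claim~\ref{c:conn}, no
  vertex other than $*$ is a cut vertex of $G/K$. So each of
  $L_1,\dots,L_{d-1}$ is large or equal to $\{*\}$. In particular,
  $L_{d-1}$ is large, and the only other layer that can be large is
  $L_{d-2}$. It follows that $d\leq4$ and $|L_{d-2}|+|L_{d-1}|=t'$.

  If $d=4$, then $L_1=\{*\}$, the layer $L_2$ is large, and $*$ has
  $1+|L_2|\leq t'-1$ neighbours. If $d=3$, then $L_2$ is large and the
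  vertex of $L_0$ has $|L_1|\leq t'-2$ neighbours. Since $*$ is adjacent
  to all the $t'-1$ vertices of $X$, it must lie in $L_1$, and it has $t'$
  neighbours. In both cases, $L_2$ is a large layer consisting of
  neighbours of $*$, and at most one neighbour of $*$ lies outside $X$.

  If $L_2\subseteq X$, then any vertex of $L_3$ violates ($\dagger$).
  Otherwise, the vertex of $L_2\setminus X$ has a neighbour in $S$ and a
  neighbour in $L_2\cap X$. These two are adjacent, so ($\dagger$) is
  violated again.
\end{claimproof}

It remains to deal with a triangle-free graph $G$. Recall that $t\geq4$.
We distinguish three cases.

\begin{case}
  \emph{$G$ contains no 4-cycle.}

  Let $Q$ be a shortest cycle of $G$. Its length is at least five, so it
  has no chord and no vertex outside $Q$ has two neighbours on it. Hence
  \[
    \nu(G/Q)=\nu(G)-1\geq\binom t2-2\geq\binom{t-1}2.
  \]
  As $s(Q)\geq1$, we have $s(G/Q)\leq t-3$. This contradicts (M).
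  \hspace*{\fill}$\diamond$
\end{case}

\begin{case}
  \emph{$t=4$.}

  By Claim~\ref{c:order}, $n=7$, and so $\|G\|\geq11$. Let $v$ be a vertex
  of maximum degree $\Delta\geq4$. Every edge has an end outside $N(v)$.
  Thus $11\leq\Delta(7-\Delta)$, which forces $\Delta=4$. Let $w,w'$ be
  the two vertices outside $N(v)\cup\{v\}$. At least seven edges are
  incident with $w$ or $w'$. If $w$ and $w'$ were adjacent, they would
  have no common neighbour, and there would be at most five such edges.
  They are therefore non-adjacent, and one of them is adjacent to all of
  $N(v)$. So $G$ contains $K_{2,4}$, whose saving is $3>t-2$.
  \hspace*{\fill}$\diamond$
\end{case}

\begin{case}
  \emph{$t\geq5$ and $G$ contains a 4-cycle $Q=v_1v_2v_3v_4$.}

  Let $X=V(Q^+)\setminus V(Q)$. The neighbours on $Q$ of a vertex of $X$
  are either $v_1,v_3$ or $v_2,v_4$. Hence $\nu(G/Q)=\nu(G)-1-|X|$. We
  have $s(G/Q)\leq t-3$. Moreover, $G/Q$ contains no $K_4$, so it is not a
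  $(t-1)$-Ore graph. By (M), $\nu(G/Q)\leq\binom{t-1}2-2$, and therefore
  $|X|\geq t-1$. Lemma~\ref{l:plus} gives $\rc(Q^+)\leq4$, so
  $|X|-1\leq s(Q^+)\leq t-2$. Consequently, $|Q^+|=t+3$ and $s(Q^+)=t-2$.

  Suppose that $G=Q^+$. By Mantel's theorem,
  \[
    \binom t2+t+1\leq\|G\|\leq\frac{(t+3)^2}4.
  \]
  This forces $t=5$ and $\|G\|=16$. By the equality case of the same
  theorem, $G=K_{4,4}$, whose saving is $5>t-2$.

  Hence there is a vertex $y$ outside $Q^+$. By Claim~\ref{c:full}, it has
  a neighbour $x_0\in X$, and we may assume that $x_0$ is adjacent to
  $v_1$ and $v_3$. We colour the edges as follows:
  \begin{itemize}
  \item $v_1v_2$, $v_3v_4$ and $yx_0$ get colour $1$, while $v_2v_3$ and
    $v_4v_1$ get colour $2$,
  \item $x_0v_1$ gets colour $\beta$, and $x_0v_3$ gets colour $\alpha$,
  \item for $x\in X\setminus\{x_0\}$, the edge from $x$ to $\{v_1,v_4\}$
    gets colour $\alpha$, and the edge from $x$ to $\{v_2,v_3\}$ gets
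    colour $\beta$.
  \end{itemize}
  The colouring of $Q^+$ is standard. The paths $yx_0v_3v_2$ and
  $yx_0v_1v_4$ are rainbow. Each $x\in X\setminus\{x_0\}$ is reached from
  $y$ by one of the rainbow paths $yx_0v_1x$ and $yx_0v_1v_4x$. Thus four
  colours suffice for a subgraph with $t+4$ vertices, whose saving is
  therefore at least $t-1$.
  \hspace*{\fill}$\diamond$
\end{case}

Each case ends in a contradiction, and Theorem~\ref{t:main} follows.

\section{Graphs without cut vertices}\label{s:two}

Every Ore graph of diameter at least four has a cut vertex, so one expects
fewer edges to suffice in a 2-connected graph. If $n\leq2k$, then by
Theorem~\ref{t:half}, no assumption on the number of edges is needed. For
$n\geq2k+2$, we determine the threshold up to a linear term:

\begin{theorem}\label{t:twoconn}
  Let $k\geq1$ and $n\geq2k+2$. The maximum number of edges in a
  2-connected graph $G$ with $n$ vertices and $\rc(G)>k$ lies between
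  $(n-2k)^2/2$ and $(n-2k)^2/2+46n$.
\end{theorem}

Besides Theorem~\ref{t:half}, the proof uses a result of Chandran et al.

\begin{theorem}[\cite{CDRV}]\label{t:degree}
  If $G$ is connected and has minimum degree $\delta$, then
  $\rc(G)\leq3|G|/(\delta+1)+3$.
\end{theorem}

In place of the saving, we consider the \emph{gain} of a connected graph
$H$, defined as $g(H)=|H|-2\rc(H)-2$. A \emph{packing} in a graph is a
possibly empty family of vertex-disjoint connected subgraphs with positive
gains. The gain of a packing is the sum of the gains of its members.

\begin{lemma}\label{l:upper}
  Every packing in a 2-connected graph $G$ has gain at most
  $|G|-2\rc(G)+1$.
\end{lemma}
\begin{proof}
  We use induction on the number of members. For the empty packing, the
  statement is Theorem~\ref{t:half}. Otherwise, let $H$ be a member. If
  $H$ is spanning, then it is the only member, and the statement follows
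  from $\rc(G)\leq\rc(H)$. So assume that $H$ is not spanning.

  Form a graph $G'$ from $G-V(H)$ by adding two adjacent vertices
  $h_1,h_2$. Replace each edge of $G$ from a vertex $x\notin V(H)$ to $H$
  by $xh_1$ or $xh_2$, and merge parallel edges. Each component of
  $G-V(H)$ sends at least two edges to $H$, so we can arrange that it is
  joined to both $h_1$ and $h_2$. Then $G'-h_1$ and $G'-h_2$ are
  connected. For any other vertex $x$, the graph $G'-x$ is connected
  because $G-x$ is. Hence $G'$ is 2-connected.

  Colour $G'$ and $H$ optimally with disjoint sets of colours, and give
  each edge of $G$ with an end outside $H$ the colour of its image in
  $G'$. If a rainbow path of $G'$ meets $\{h_1,h_2\}$, we keep its parts
  up to the first and from the last such vertex. We lift these parts to
  $G$ and complete them by a rainbow path of $H$. This shows that
  $\rc(G)\leq\rc(G')+\rc(H)$. As $|G'|=|G|-|H|+2$, we get
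  \[
    |G|-2\rc(G)+1\geq\bigl(|G'|-2\rc(G')+1\bigr)+g(H).
  \]
  The other members form a packing in $G'$, to which the induction
  hypothesis applies.
\end{proof}

\begin{lemma}\label{l:lower}
  Every graph $F$ has a packing whose gain $g$ satisfies
  $\|F\|\leq g^2/2+46|F|$.
\end{lemma}
\begin{proof}
  We use induction on $m=|F|$, the case $m=0$ being trivial. A vertex of
  degree at most $46$ can be deleted. If $F$ is disconnected, we combine
  the packings found in its components. So we may assume that $F$ is
  connected with minimum degree at least $47$, and in particular that
  $m\geq48$.

  Suppose that $\|F\|\leq3m^2/8$. Theorem~\ref{t:degree} gives
  $g(F)\geq7m/8-8>0$. Hence $g(F)^2/2\geq49m^2/128-7m\geq\|F\|-7m$, and
  the packing $\{F\}$ has the required property.

  Now let $\|F\|>3m^2/8$. The sum of the squared degrees is at least
  $4\|F\|^2/m$. Hence the ends of some edge have degree sum at least
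  $4\|F\|/m>3m/2$, and they have more than $m/2$ common neighbours. Let
  $Z_0$ be the subgraph formed by this edge. For $i=1,2,3$, put
  $Z_i=Z_{i-1}^+$ and $z_i=|Z_i|$, and let $R=F-V(Z_3)$. Then
  $z_1>m/2+2\geq26$. By Lemma~\ref{l:plus}, $\rc(Z_3)\leq7$, and so
  $g(Z_3)\geq z_3-16>0$.

  A vertex of $Z_3$ outside $Z_2$ has at most one neighbour in $Z_1$, so
  its degree in $F$ is at most $m-z_1<z_2$. A vertex of $R$ has at most
  one neighbour in $Z_2$. Therefore
  \[
    \|F\|\leq\frac{z_2^2}2+z_2(z_3-z_2)+|R|+\|R\|
    \leq\frac{z_3^2}2+|R|+\|R\|.
  \]
  Here $z_3^2/2\leq g(Z_3)^2/2+16z_3$ and $|R|<z_3$. Let $g'$ be the gain
  of a packing in $R$ provided by the induction hypothesis. Then
  \[
    \|F\|\leq\frac{g(Z_3)^2}2+\frac{(g')^2}2+17z_3+46|R|
    \leq\frac{(g(Z_3)+g')^2}2+46m,
  \]
  so it suffices to add $Z_3$ to that packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:twoconn}]
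  If $G$ is 2-connected and $\rc(G)\geq k+1$, then by Lemma~\ref{l:upper},
  every packing in $G$ has gain less than $n-2k$. The upper bound now
  follows from Lemma~\ref{l:lower}.

  For the lower bound, take a layered graph with layers
  $L_0,\dots,L_{k+1}$, in which one of $L_1,\dots,L_k$ has $n-2k$ vertices
  and the others have two. This graph is 2-connected, has $n$ vertices and
  diameter $k+1$, and has at least
  $\binom{n-2k}2+2(n-2k)\geq(n-2k)^2/2$ edges.
\end{proof}

For $k\leq3$, Theorem~\ref{t:main} yields the exact maximum. If $k\leq2$,
there is a 2-connected Ore graph with $n$ vertices and diameter $k+1$. If
$k=3$, there is none, but the layered graph with layers of sizes
$1,2,n-6,2,1$ has just one edge fewer than the Ore graphs. In each of these
cases, the maximum is attained by a graph of diameter $k+1$. We do not know
whether this holds in general:

\begin{problem}
  Let $n\geq2k+2$. Among the 2-connected graphs $G$ with $n$ vertices and
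  $\rc(G)>k$, is the maximum number of edges always attained by a graph of
  diameter $k+1$?
\end{problem}

\end{document}
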